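\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\bP}{{\bf P}}
\newcommand{\bE}{{\bf E}}
\newcommand{\eps}{\varepsilon}

\title{How to Certify Markov Chain Monte Carlo\\
with a Few Exact Samples: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose the mean of a bounded function is estimated from $O(n)$ runs of a
reversible Markov chain, each started at an exact sample from the
stationary law. Bandyopadhyay and Aldous showed that such runs yield a
confidence interval which is valid however slowly the chain mixes, and
which is likely to have length $O(n^{-1}\log n)$ when the runs are long
enough. We give a short proof of their theorem from first principles, with
better constants. Validity comes from one bias--variance calculation, made
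conditionally on the event that all the runs agree. The length bound comes
from one estimate of a Rayleigh quotient. No concentration inequality, for
independent variables or for Markov chains, is quoted.
\end{abstract}

\section{Background}
\label{INT}

Consider the problem of estimating $\bar g := \int g\,d\pi$ for a bounded
function $g$ and a probability law $\pi$. Averaging $g$ over $n$
independent draws from $\pi$ gives a guaranteed error of order $n^{-1/2}$,
but such draws may be expensive. Averaging $g$ along a Markov chain with
stationary law $\pi$ is cheap, but carries no guarantee unless one knows how
fast the chain mixes. Bandyopadhyay and Aldous \cite{BA01} found that the
two methods together do better than either. If each exact draw is used to
start a long run of the chain, then agreement among the runs certifies an
error of order $n^{-1}\log n$, with no knowledge of the mixing time.

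Their proof has a statistical half and a Markov chain half. In the first,
the run averages are truncated around a pilot estimate, and the resulting
bias is controlled by a second confidence bound, for the binomial number of
truncations. Nowadays one could get a result of the same form from an
empirical Bernstein inequality \cite{AMS09,MP09,WR24}. This improves the
dependence on the confidence level, but transfers the work to the proof of
that inequality, which uses concentration of the sample variance or
exponential supermartingales. The second half quotes a large deviation bound
of Lezaud \cite{Lez98}, proved by perturbation theory for eigenvalues.
Several proofs of such bounds now avoid perturbation theory
\cite{LP04,Wag08,Rao19,HL24,Kac26}; they aim at sharper constants or wider
generality than is needed here.

The purpose of this note is to do each half directly, in a few lines.

\section{Results}

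The hypotheses are those of \cite{BA01}. The state space $S$ is finite, and
the function $g$ and the transition matrix $K=(k_{xy})$ satisfy
\begin{equation}
0\le g\le 1, \qquad \pi_x k_{xy}=\pi_y k_{yx} \quad (x,y\in S).
\label{hyp}
\end{equation}
Write $\lambda_2$ for the second largest eigenvalue of $K$, counted with
multiplicity, and $\tau_2:=1/(1-\lambda_2)$ for the \emph{relaxation time}.
Since $-1\le\lambda_2\le1$, we have $\frac12\le\tau_2\le\infty$. Periodic
and reducible chains are allowed.

\begin{theorem}[Bandyopadhyay and Aldous]
\label{T1}
Suppose (\ref{hyp}) holds, and let $n\ge3$, $m\ge1$, $0<\alpha<1$ and
$\hat\tau\ge1$. Put $k_\alpha:=2(\sqrt{2/\alpha}+\log(4/\alpha))$. There is
an interval $I$, computed from at most $2n$ exact samples and $2mn$ steps of
the chain, for which
\begin{equation}
\bP(\bar g\notin I)\le\alpha
\label{valid}
\end{equation}
and
\begin{multline}
\bP\left({\rm length}(I)>k_\alpha
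\max\Bigl(\tfrac1n,\sqrt{\tfrac{\hat\tau}{nm}}\Bigr)\log n\right)\\
\le 3n(n+1)\exp\left(-\frac{m\log^2n}{48\,n\tau_2}\right).
\label{length}
\end{multline}
\end{theorem}

Our interval uses only $n+1$ exact samples and $(n+1)(m-1)$ steps. It does
not depend on $\hat\tau$, which in \cite{BA01} is a guess at $\tau_2$. We
shall show that it satisfies (\ref{valid}) and
\begin{equation}
\bP\left({\rm length}(I)>2\sqrt{\frac2\alpha}\;\frac{\log n}{n}\right)
\le 2(n+1)\exp\left(-\frac{m\log^2n}{16\,n\tau_2}\right).
\label{better}
\end{equation}
Both the threshold and the probability bound in (\ref{better}) are smaller
than those in (\ref{length}), so the theorem follows.

\subsection{Discussion}

The plan of comparing every run with an independent pilot estimate, and
reporting a short interval when they all agree, is taken from \cite{BA01}.
So is the observation that $n$ agreements are unlikely unless the chance of
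a disagreement is $O(1/n)$. What we change is the analysis: we
\emph{condition} on agreement instead of truncating. The chance of
disagreement then never has to be estimated. The truncated variables, the
count of truncations and the two binomial confidence bounds all disappear.
We also replace the $n$ pilot runs by one.

The tail bound we need, Proposition \ref{P2}, is not new; Le\'on and Perron
\cite{LP04} have it with the optimal constant. Reducing such a bound to the
norm of a tilted transition matrix is standard \cite{Din95,Gil98,Lez98}. Our
estimate of that norm is modelled on the continuous-time variational method
of Wu \cite{Wu00} and of Guillin, L\'eonard, Wu and Yao
\cite[Section 3]{GLWY09}; see \cite{WW20} for a discrete-time theory. Here
one use of Jensen's inequality handles discrete time, and no eigenvalue
expansion, resolvent or comparison with a two-state chain is required.

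\subsection{Outline of construction and proof}

The pilot run determines a window of half-width $\eps=n^{-1/2}\log n$, and
we test whether the other $n$ run averages all fall inside it. Let $p$ be
the chance that a given one falls outside. Given that the test is passed,
the $n$ averages are \emph{still independent}, with variance at most
$\eps^2$ and bias at most $p$. The squared bias is paid only when the test
is passed, so it contributes at most
\[ p^2(1-p)^n\le n^{-2} \]
to the mean square error, whatever $p$ may be. This gives validity. For the
length, note that the test can fail only if some run average is more than
$\eps/2$ away from $\bar g$.

\section{Proof of Theorem \ref{T1}}

\subsection{Construction of the confidence interval}

For $0\le i\le n$, let $(X_{ij})_{j=0}^{m-1}$ be independent runs of the
chain, each started at its own exact sample from $\pi$. Set
\[
A_i:=\frac1m\sum_{j=0}^{m-1}g(X_{ij}),\qquad
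\bar A:=\frac1n\sum_{i=1}^nA_i .
\]
Thus $A_0,\ldots,A_n$ are i.i.d., take values in $[0,1]$, and have mean
$\bar g$. Let
\[
\eps:=\frac{\log n}{\sqrt n},\qquad
\delta:=\sqrt{\frac2\alpha}\;\frac{\log n}{n},\qquad
G:=\Bigl\{\max_{1\le i\le n}|A_i-A_0|\le\eps\Bigr\}.
\]
Report $I:=[\bar A-\delta,\bar A+\delta]$ if $G$ occurs, and $I:=[0,1]$
otherwise. (A shorter interval can be used in the second case; see the
remark in Section \ref{sec-P1}.) The following two estimates are proved
below.

\begin{proposition}
\label{P1}
$\displaystyle
\bE\bigl[(\bar A-\bar g)^2\,1_G\bigr]\le\frac{\eps^2}{n}+\frac1{n^2}$.
\end{proposition}

\begin{proposition}
\label{P2}
$\displaystyle
\bP\bigl(|A_0-\bar g|>r\bigr)\le2\exp\left(-\frac{mr^2}{4\tau_2}\right)$
for every $r>0$.
\end{proposition}

The interval can miss $\bar g$ only on $G$. By Markov's inequality,
Proposition \ref{P1} and $\log n\ge1$,
\begin{equation}
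\bP\bigl(G,\ |\bar A-\bar g|>\delta\bigr)
\le\frac{\log^2n+1}{n^2\delta^2}\le\alpha,
\label{miss}
\end{equation}
which is (\ref{valid}). Next, $I$ has length $2\delta$ on $G$, and the
triangle inequality gives
\[
\bP(G^c)\le(n+1)\,\bP\bigl(|A_0-\bar g|>\eps/2\bigr).
\]
Proposition \ref{P2} with $r=\eps/2$ now yields (\ref{better}), and hence
the theorem.

\subsection{Proof of Proposition \ref{P1}}
\label{sec-P1}

Since $A_0$ is independent of $A_1,\ldots,A_n$, it suffices to prove the
bound with the value of $A_0$ held fixed. Put $J:=[A_0-\eps,A_0+\eps]$ and
$p:=\bP(A_1\notin J)$. Then $\bP(G)=(1-p)^n$, so we may assume $p<1$.

Given $G$, the variables $A_1,\ldots,A_n$ are i.i.d.\ with mean
$\mu:=\bE(A_1\mid A_1\in J)$. They lie in $J$, so their variance is at most
$\eps^2$. Also, because $A_1$ and $\mu$ lie in $[0,1]$,
\[
|\bar g-\mu|=\bigl|\bE\bigl[(A_1-\mu)\,1_{\{A_1\notin J\}}\bigr]\bigr|\le p .
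\]
Adding variance and squared bias, we obtain
\[
\bE\bigl[(\bar A-\bar g)^2\,1_G\bigr]
\le(1-p)^n\left(\frac{\eps^2}{n}+p^2\right)
\le\frac{\eps^2}{n}+\frac{(np)^2e^{-np}}{n^2},
\]
and $z^2e^{-z}\le4e^{-2}<1$ for all $z\ge0$. \hfill$\square$

\medskip\noindent
\emph{Remark.} The theorem puts no restriction on the length of $I$ off $G$,
but one may replace $[0,1]$ there by $\bar A\pm(\alpha n)^{-1/2}$. Indeed
$4e^{-2}<\frac12\log^23$, so the probability in (\ref{miss}) is really at
most $3\alpha/4$. Since $\bar A$ has variance at most $1/(4n)$, Chebyshev's
inequality shows that the replacement adds at most $\alpha/4$ to the chance
of missing $\bar g$.

\subsection{Proof of Proposition \ref{P2}}

We may assume $\tau_2<\infty$. Work in $L^2(\pi)$, writing
$\pi(u):=\sum_x\pi_xu(x)$ and $\langle u,v\rangle:=\pi(uv)$. By (\ref{hyp}),
$K$ is self-adjoint. Let $f:=g-\bar g$, so that $\pi(f)=0$ and $|f|\le1$.
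Fix a real $t$, and define the function $w:=e^{tf/2}$ and the operator
$Lu:=w\,K(wu)$. Summing over the paths of the chain gives
\begin{equation}
\bE\,e^{tm(A_0-\bar g)}=\langle w,L^{m-1}w\rangle\le\|w\|^2\,\|L\|^{m-1}.
\label{paths}
\end{equation}
We show that $\|w\|^2$ and $\|L\|$ are both at most $e^{\tau_2t^2}$. By
convexity $e^{tf}\le\cosh t+f\sinh t$, so
$\|w\|^2\le\cosh t\le e^{t^2/2}\le e^{\tau_2t^2}$.

The operator $L$ is self-adjoint, and its entries are nonnegative, so
$|\langle u,Lu\rangle|\le\langle|u|,L|u|\rangle$. Hence $\|L\|$ is the
maximum of $\langle u,Lu\rangle/\langle u,u\rangle$ over $u\ne0$. Scale $u$
so that $v:=wu$ has norm $1$, and put $c:=\pi(v)$ and $\sigma:=\|v-c\|$.
Since $v-c$ is orthogonal to the constants, $c^2+\sigma^2=1$ and
\begin{equation}
\langle u,Lu\rangle=\langle v,Kv\rangle\le c^2+\lambda_2\sigma^2
=1-\sigma^2/\tau_2\le e^{-\sigma^2/\tau_2}.
\label{num}
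\end{equation}
By $\pi(f)=0$ and the Cauchy--Schwarz inequality,
\[
|\pi(fv^2)|=\bigl|\pi\bigl(f\,(v-c)(v+c)\bigr)\bigr|
\le\|v-c\|\,\|v+c\|\le2\sigma .
\]
So Jensen's inequality for the probability measure $v^2\pi$ gives
\begin{equation}
\langle u,u\rangle=\pi(v^2e^{-tf})\ge e^{-t\pi(fv^2)}\ge e^{-2|t|\sigma}.
\label{den}
\end{equation}
By (\ref{num}) and (\ref{den}) the quotient is at most
$\exp(2|t|\sigma-\sigma^2/\tau_2)\le e^{\tau_2t^2}$, as required.

Thus (\ref{paths}) is at most $e^{m\tau_2t^2}$. By Markov's inequality with
$t=\pm r/(2\tau_2)$, each of the two tails has probability at most
$e^{m\tau_2t^2-m|t|r}=e^{-mr^2/(4\tau_2)}$. \hfill$\square$

\end{document}
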